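# Lichnerowicz–Jacobi duality and conformal invariance without Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** De León, López, Marrero and Padrón proved that the Lichnerowicz–Jacobi homology and cohomology of a Jacobi manifold are conformal invariants. By a theorem of Vaisman, the two are dual when the modular class vanishes. We give a short proof of these results inside the Chevalley–Eilenberg complexes of the Lie algebra of functions. The duality map inserts functions into the Wronskian determinant, and Cartan's formula shows that it is a chain map. The proof uses no Lie algebroid bracket, Schouten bracket, generating operator or Poissonization.

## 1. The theorem and its known proofs

Let $M$ be a smooth, second countable $n$-manifold. Put $A=C^\infty(M)$ and $N=n+1$. A *Jacobi structure* is a bivector field $\Lambda$ and a vector field $E$ such that
$$\{f,g\}=\Lambda(df,dg)+f\,Eg-g\,Ef$$
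is a Lie bracket on $A$. The Hamiltonian vector field of $f$ is $X_f=\Lambda^\sharp df+fE$, where $\Lambda^\sharp\alpha=\Lambda(\alpha,\cdot)$. The Lichnerowicz–Jacobi (LJ) groups $H^k_{LJ}$, $H_k^{LJ}$ and the modular class are defined in Section 2.

**Theorem.** *Let $(\Lambda,E)$ be a Jacobi structure on $M$.*

**(a)** *For every nowhere vanishing $a\in A$, the conformal change $(\Lambda_a,E_a)=(a\Lambda,X_a)$ satisfies, for all $k$,*
$$H^k_{LJ}(M,\Lambda_a,E_a)\cong H^k_{LJ}(M,\Lambda,E),\qquad H_k^{LJ}(M,\Lambda_a,E_a)\cong H_k^{LJ}(M,\Lambda,E).$$

**(b)** *There is a canonical isomorphism $H_k^{LJ}(M)\cong H^{N-k}_{LJ}(M;K)$, where $K=\Omega^n(M)$ carries the action (1) below.*

**(c)** *If $M$ is orientable and its modular class vanishes, then $H_k^{LJ}(M)\cong H^{N-k}_{LJ}(M)$.*

Part (a), for $a>0$, is Theorems 3.3 and 4.7 of de León–López–Marrero–Padrón [1]. Its cohomological half also appears in [2]. Part (c) is Theorem 4.3 of [1]. Both (b) and (c) are due to Vaisman [3, Proposition 3.3].

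### Known proofs

**Conformal invariance.** The proof in [1] checks that a bundle map preserves the Lie algebroid bracket of [4] on $T^*M\oplus\mathbb R$. For homology, it also identifies the boundary operator with the generating operator of a flat connection, and checks that the connection is preserved. The cleanest later approach builds the algebroid on the jet bundle of a line bundle, as in Crainic–Salazar [5]. Once that algebroid is constructed, a conformal change is a change of trivialization.

**Duality.** Vaisman realizes both complexes inside those of the Poissonization $M\times\mathbb R$ and computes its modular field. He then applies the theory of generating operators and flat connections of Xu [6] and Evens–Lu–Weinstein [7]. Other general frameworks are Huebschmann's duality for Lie–Rinehart algebras [8] and the divergence operators of Grabowski–Marmo–Michor [9]. To use them here, one must still construct the algebroid, identify LJ homology with one of its homologies, and identify the twist. For polynomial Poisson algebras, Luo–Wang–Wu [10] give a direct algebraic proof.

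### What is new

The contribution is the proof, chiefly that of (b) and (c). The Wronskian $W$ of $N$ functions is an invariant cocycle for *every* Jacobi bracket on $M$. Given this, the single calculation (8) proves both that the LJ boundary operator exists and that it is dual to the coboundary operator. The modular twist is read off from the trace of a triangular matrix.

No general duality theorem is invoked, and no tensor formula for either differential is needed. Beyond elementary calculus on manifolds, we use only the Chevalley–Eilenberg differentials and Cartan's identities (5).

The ingredients are classical. Contraction with a top form is the mechanism of Koszul–Hazewinkel duality for finite-dimensional Lie algebras [11, 12], and it underlies [6–9]. Multivariable Wronskians have been studied as higher brackets, for example in [13]. For (a) we use the standard identity $\{af,ag\}=a\{f,g\}_a$ [14], on which the line bundle approach also rests. The simplification there is only that no algebroid has to be built.

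Sections 2–4 contain the whole proof, including the existence of the complexes. Section 5 applies it to examples. The appendix checks that our differentials have the tensor formulas printed in [1].

## 2. The complexes

### Coefficients

Write $X+u$ for the first-order operator $g\mapsto Xg+ug$. These operators form a Lie algebra, with
$$[X+u,Y+v]=[X,Y]+(Xv-Yu).$$
By this formula, $X+u\mapsto X$ and $X+u\mapsto\mathcal L_X+Nu$ are representations on $A$ and on $K=\Omega^n(M)$, respectively. Compose them with the homomorphism $f\mapsto\operatorname{ad}_f=X_f-Ef$. This gives two representations of $(A,\{\,,\})$:
$$f\cdot g=X_fg\quad(g\in A),\qquad f\cdot\nu=\mathcal L_{X_f}\nu-N(Ef)\,\nu\quad(\nu\in K).\tag{1}$$

For a volume form $\nu$, the *modular cocycle* of [1, 3] is
$$\mu_\nu(f)=\operatorname{div}_\nu(\Lambda^\sharp df)-n\,Ef+f\operatorname{div}_\nu E .$$
Since $\operatorname{div}_\nu(fE)=f\operatorname{div}_\nu E+Ef$, this says exactly that $f\cdot\nu=\mu_\nu(f)\,\nu$. The *modular class vanishes* if there is $b\in A$ with $\mu_\nu(f)=X_fb$ for all $f$.

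### Jets

Let $J=T^*M\oplus\mathbb R\theta$, where $\theta$ is a formal symbol. This bundle has rank $N$, and the 1-jet of $f$ is its section $jf=df+f\theta$. For $u\in A$,
$$j(uf)=\phi_u(jf),\qquad\text{where}\quad \phi_u(\alpha+s\theta)=u(\alpha+s\theta)+s\,du .\tag{2}$$
The bundle map $\phi_u$ is triangular with all diagonal entries equal to $u$. So it has trace $Nu$, and it is invertible if $u$ has no zeros.

### Cochains

Let $V=A$ or $K$. A $k$-cochain is an alternating $\mathbb R$-multilinear map $c:A^k\to V$. The Chevalley–Eilenberg differential is
$$\sigma c(f_0,\dots,f_k)=\sum_p(-1)^pf_p\cdot c(\dots\widehat{f_p}\dots)+\sum_{p<q}(-1)^{p+q}c(\{f_p,f_q\},\dots\widehat{f_p}\dots\widehat{f_q}\dots).\tag{3}$$
Let $C^k(V)$ consist of the *first-order* cochains: those whose value at each point depends only on the 1-jets of the arguments at that point. Equivalently, these are the smooth alternating $k$-forms on $J$ with values in functions or $n$-forms. In particular $C^{N+1}(V)=0$.

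**Lemma.** $\sigma\,C^k(V)\subset C^{k+1}(V)$.

*Proof.* Let $c\in C^k(V)$ and suppose $jf_0(x)=0$. Since $\sigma c$ is alternating, it suffices to show that (3) vanishes at $x$.

At $x$, both $X_{f_0}$ and $Ef_0$ vanish. So does the coordinate divergence of $X_{f_0}$, which equals $\sum\Lambda^{rs}\partial_r\partial_sf_0$ there. Hence $f_0\cdot v$ vanishes at $x$ for every $v\in V$. The terms of the second sum with $p\ge1$ also vanish at $x$. What remains is
$$\sum_{p\ge1}(-1)^p\big(f_p\cdot D_pf_0-D_p\{f_p,f_0\}\big),\qquad D_p=c(\,\cdot\,,f_1,\dots\widehat{f_p}\dots,f_k).$$
In a chart, $D_p$ is a scalar first-order operator, while the action of $f_p$ on $V$ and the operator $\{f_p,\cdot\}$ are each $X_{f_p}$ plus a function. The second derivatives of $f_0$ therefore cancel, and the sum vanishes at $x$. ∎

We write $H^k_{LJ}(M;V)$ for the cohomology of $(C^\bullet(V),\sigma)$. *LJ cohomology* is the case $V=A$, as in [1, §3.1].

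### Chains

On $B_k=A\otimes_{\mathbb R}\bigwedge^k_{\mathbb R}A$, the Chevalley–Eilenberg boundary is
$$\partial(g\otimes h_1\wedge\dots\wedge h_k)=\sum_p(-1)^pX_{h_p}g\otimes h_{\hat p}+\sum_{p<q}(-1)^{p+q}g\otimes\{h_p,h_q\}\wedge h_{\hat p\hat q}.\tag{4}$$
Here $h_{\hat p}$ and $h_{\hat p\hat q}$ denote $h_1\wedge\dots\wedge h_k$ with the indicated factors omitted.

Put $C_k=\Gamma(\bigwedge^kJ)$. It is identified with $\Omega^k(M)\oplus\Omega^{k-1}(M)$ by $(\alpha,\beta)=\alpha+\beta\wedge\theta$. Define
$$\pi:B_k\to C_k,\qquad \pi(g\otimes h_1\wedge\dots\wedge h_k)=g\,jh_1\wedge\dots\wedge jh_k .$$
This map is onto. Indeed, the jets of $1$ and of the coordinates of an embedding in Euclidean space span every fibre of $J$. Their $k$-fold products then span every fibre of $\bigwedge^kJ$, and finitely many sections spanning every fibre generate all sections over $A$.

*LJ homology* is the homology of $(C_\bullet,\delta)$, where $\delta$ is the unique operator with $\delta\pi=\pi\partial$, as in [1, §4.1]. We do not assume that $\delta$ exists. This will follow from (8).

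## 3. Duality

On cochains, define
$$(i_hc)(\dots)=c(h,\dots),\qquad (L_fc)(f_1,\dots,f_k)=f\cdot c(f_1,\dots,f_k)-\sum_pc(\dots,\{f,f_p\},\dots),$$
with $i_h=0$ in degree $0$. The operators $i_h$ anticommute. Cartan's identities, which hold for any representation of any Lie algebra and are immediate from these formulas and (3), are
$$\sigma i_f+i_f\sigma=L_f,\qquad L_fi_h-i_hL_f=i_{\{f,h\}}.\tag{5}$$

The *Wronskian* $W\in C^N(K)$ is defined by $W(f_1,\dots,f_N)\wedge\theta=jf_1\wedge\dots\wedge jf_N$. Explicitly,
$$W(f_1,\dots,f_N)=\sum_p(-1)^{N-p}f_p\,df_1\wedge\dots\widehat{df_p}\dots\wedge df_N .$$
For every first-order operator $X+u$,
$$\sum_pW(f_1,\dots,(X+u)f_p,\dots,f_N)=(\mathcal L_X+Nu)\,W(f_1,\dots,f_N).\tag{6}$$
For $X$ this is the Leibniz rule for $\mathcal L_X$. For $u$ it is the equality $\operatorname{tr}\phi_u=Nu$.

Taking $X+u=\operatorname{ad}_f$ in (6) gives $L_fW=0$. Since also $C^{N+1}(K)=0$, we have for all $f,g\in A$
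$$L_f(gW)=(X_fg)\,W,\qquad \sigma(gW)=0.\tag{7}$$

**Proof of (b).** Define $T:B_k\to C^{N-k}(K)$ by
$$T(g\otimes h_1\wedge\dots\wedge h_k)=i_1\cdots i_k(gW),\qquad i_p:=i_{h_p}.$$
Use (5) to move $\sigma$, and then each $L_{h_p}$, to the right until (7) applies:
$$\begin{aligned}
\sigma\, i_1\cdots i_k(gW)&=\sum_p(-1)^{p-1}\,i_1\cdots i_{p-1}\,L_{h_p}\,i_{p+1}\cdots i_k(gW)\\
&=-\sum_p(-1)^{p}\,i_1\cdots\widehat{i_p}\cdots i_k\big((X_{h_p}g)W\big)\\
&\quad-\sum_{p<q}(-1)^{p+q}\,i_{\{h_p,h_q\}}\,i_1\cdots\widehat{i_p}\cdots\widehat{i_q}\cdots i_k(gW).
\end{aligned}\tag{8}$$
In the last line, $i_{\{h_p,h_q\}}$ has been moved to the front past $q-2$ factors. Comparing with (4) gives
$$\sigma T=-T\partial .$$

By the definition of $W$, every $z\in B_k$ with $k\le N$ satisfies
$$(Tz)(f_1,\dots,f_{N-k})\wedge\theta=(-1)^{k(k-1)/2}\,\pi z\wedge jf_1\wedge\dots\wedge jf_{N-k}.$$
The wedge pairing $\bigwedge^kJ\times\bigwedge^{N-k}J\to\bigwedge^NJ$ is perfect. Hence $T=\star\,\pi$ for an isomorphism $\star:C_k\to C^{N-k}(K)$. (For $k>N$ both spaces are zero.)

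It follows that the operator
$$\delta=-\star^{-1}\sigma\,\star$$
satisfies $\delta\pi=\pi\partial$. So the LJ boundary exists, it squares to zero, and $\star$ induces the isomorphism in (b). ∎

**Proof of (c).** Suppose $\mu_\nu(f)=X_fb$ for all $f$. Then the volume form $\nu'=e^{-b}\nu$ satisfies $f\cdot\nu'=0$ for all $f$. So $g\mapsto g\nu'$ is a pointwise isomorphism of representations $A\to K$. It identifies the complexes $C^\bullet(A)$ and $C^\bullet(K)$, and (b) gives (c). ∎

## 4. Conformal invariance

**Proof of (a).** Write $X^a_f$ and $\{\,,\}_a$ for the Hamiltonian fields and bracket of $(\Lambda_a,E_a)$. The Leibniz rule gives
$$X_{af}=a\Lambda^\sharp df+fX_a=X_f^a$$
and
$$\{af,ag\}=a^2\Lambda(df,dg)+af\,X_ag-ag\,X_af=a\{f,g\}_a .$$
Thus $f\mapsto af$ is an isomorphism from the new Lie algebra to the old one, and it matches their actions on $A$. It therefore induces isomorphisms of Chevalley–Eilenberg complexes,
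$$c\mapsto c(a\,\cdot\,,\dots,a\,\cdot\,),\qquad g\otimes h_1\wedge\dots\wedge h_k\mapsto g\otimes ah_1\wedge\dots\wedge ah_k .$$
By (2), the first map and its inverse preserve first-order cochains. Also by (2), the second map descends through $\pi$ to the automorphism $\bigwedge^k\phi_a$ of $C_k$. Both LJ complexes are therefore unchanged up to isomorphism. ∎

This completes the proof of the theorem.

## 5. Examples

The same method treats the non-Poisson examples of [1, §§3.4–3.6, 4.5–4.7]. For contact and locally conformal symplectic manifolds, one calculation now gives both homology and cohomology.

Regard multivector fields as cochains, and let $\varepsilon\in C^1(A)$ be the cochain $\varepsilon(f)=f$. Since each $X_f$ is a derivation, $\sigma$ is a derivation of the wedge product on $C^\bullet(A)$. We have
$$\sigma\varepsilon=\Lambda,\qquad\sigma E=0.$$
The first equality follows from (3). The second is the order-zero part of $[\operatorname{ad}_f,\operatorname{ad}_h]=\operatorname{ad}_{\{f,h\}}$.

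If a volume form has $\mu_\nu=\lambda E$ with $\lambda$ constant, then $(C^\bullet(K),\sigma)\cong(C^\bullet(A),\sigma_\lambda)$, where $\sigma_\lambda=\sigma+\lambda E\wedge$. By (b), $H_k^{LJ}(M)$ is then the cohomology of $\sigma_\lambda$ in degree $N-k$.

For a $k$-form $\alpha$, put $\bar\alpha(f_1,\dots,f_k)=\alpha(X_{f_1},\dots,X_{f_k})$. The usual formula for $d$ gives $\sigma\bar\alpha=\overline{d\alpha}$. In the first two examples, $jf\mapsto X_f$ maps $J$ onto $TM$, with kernel a line bundle. If $\tau\in C^1(A)$ is nowhere zero on this kernel, every first-order cochain is uniquely $\bar\alpha+\tau\wedge\bar\beta$. We denote it by $\langle\alpha,\beta\rangle$.

**Contact manifolds.** Let $\eta$ be a contact form and $n=2m+1$. Then $\eta(X_f)=f$ and $i_{X_f}d\eta=(Ef)\eta-df$. So $\mathcal L_{X_f}\eta=(Ef)\eta$, and $\nu=\eta\wedge(d\eta)^m$ has $\mu_\nu=-(m+1)E$.

The kernel is spanned by $\eta$, so we may take $\tau=E$. Then
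$$\sigma_\lambda\langle\alpha,\beta\rangle=\langle d\alpha,\ \lambda\alpha-d\beta\rangle .$$
For $\lambda=0$ this gives $H^k_{LJ}\cong H^k_{dR}\oplus H^{k-1}_{dR}$. For $\lambda\neq0$, any cocycle $\langle\alpha,\beta\rangle$ equals $\sigma_\lambda\langle\beta/\lambda,0\rangle$. Hence LJ homology vanishes.

**Locally conformal symplectic manifolds.** Let $n=2m$, and let $F$ be a nondegenerate 2-form with $dF=\omega\wedge F$ and $d\omega=0$. Then $i_{X_f}F=f\omega-df$, which gives
$$\bar\omega=E,\qquad \bar F=\Lambda+\varepsilon\wedge E,\qquad \mathcal L_{X_f}F=(Ef)F .$$
So $\nu=F^m$ has $\mu_\nu=-(m+1)E$.

The kernel is spanned by $\omega+\theta$, so we may take $\tau=\varepsilon$. With $d_\lambda=d+\lambda\,\omega\wedge$, we get
$$\sigma_\lambda\langle\alpha,\beta\rangle=\langle d_\lambda\alpha+F\wedge\beta,\ -d_{\lambda+1}\beta\rangle .$$
This is the mapping cone of $F\wedge$. The value $\lambda=0$ gives the long exact sequence of [1] for cohomology, and $\lambda=-(m+1)$ gives the one that computes homology.

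**Unit spheres.** Let $M$ be the unit sphere of an $N$-dimensional Lie algebra $\mathfrak g$ with a scalar product. Its Jacobi bracket makes the linear functions a subalgebra isomorphic to $\mathfrak g$. The jets of a basis $\xi_1,\dots,\xi_N$ form a frame of $J$. So restriction of cochains to $\mathfrak g$ gives $H^k_{LJ}(M)\cong H^k(\mathfrak g;A)$.

Moreover, $\nu=W(\xi_1,\dots,\xi_N)$ is a volume form, and (6) gives $\mu_\nu(\xi)=\operatorname{tr}_{\mathfrak g}\operatorname{ad}_\xi$ for $\xi\in\mathfrak g$. If $\mathfrak g$ is unimodular, the first-order cochain $\mu_\nu$ therefore vanishes, and (c) applies.

## Appendix. The tensor formulas

The proof does not use this appendix. It serves readers who take the tensor formulas of [1] as the definition of the differentials.

**The coboundary.** In the conventions of [1], $[E,\cdot]=\mathcal L_E$, and $[\Lambda,\cdot]$ is the degree-one derivation of multivector fields with $[\Lambda,g]=\Lambda^\sharp dg$ and $[\Lambda,Y]=\mathcal L_Y\Lambda$. For a $k$-vector field $P$,
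$$\sigma P=-[\Lambda,P]+kE\wedge P+\varepsilon\wedge[E,P].$$
Both sides are derivations in $P$, so it suffices to check functions and vector fields. For a function $g$, the formula says $\sigma g(f)=X_fg$. For a vector field $Y$, it is the expansion
$$\begin{aligned}
X_fYh-X_hYf-Y\{f,h\}={}&-(\mathcal L_Y\Lambda)(df,dh)+Ef\,Yh-Eh\,Yf\\
&+f\,[E,Y]h-h\,[E,Y]f .
\end{aligned}$$
Write a $k$-cochain as $(P,Q)=P+\varepsilon\wedge Q$ and use $\sigma\varepsilon=\Lambda$. The result is the formula of [1]:
$$\sigma(P,Q)=\big(-[\Lambda,P]+kE\wedge P+\Lambda\wedge Q,\ \ [\Lambda,Q]-(k-1)E\wedge Q+[E,P]\big).$$

**The boundary.** This is the Koszul–Brylinski calculation, in the homogeneous form used in [3]. Let $S$ be the alternating form on $J$ with $S(jf,jh)=\{f,h\}$. It satisfies $S(jf,dg)=X_fg$. Define contraction with $S$ by
$$\iota(u_1\wedge\dots\wedge u_k)=\sum_{p<q}(-1)^{p+q-1}S(u_p,u_q)\,u_{\hat p\hat q},$$
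and define $i_\Lambda$ on forms in the same way. Put $\mathsf d_r=d+r\,\theta\wedge$, with $d\theta=0$.

Let $u_p=jh_p$ and $u=u_1\wedge\dots\wedge u_k$. Since $\mathsf d_1u_p=0$, we have $\mathsf d_k(gu)=dg\wedge u$, and $\mathsf d_{k-1}(G\,u_{\hat p\hat q})=jG\wedge u_{\hat p\hat q}$ for all $G\in A$. Therefore
$$\iota\,\mathsf d_k(gu)=dg\wedge\iota u+\sum_p(-1)^p(X_{h_p}g)\,u_{\hat p},$$
$$\mathsf d_{k-1}\,\iota(gu)=dg\wedge\iota u-\sum_{p<q}(-1)^{p+q}g\,j\{h_p,h_q\}\wedge u_{\hat p\hat q}.$$
By (4), $\delta=\iota\,\mathsf d_k-\mathsf d_{k-1}\,\iota$ on $C_k$. In any degree $l$,
$$\iota(\alpha,\beta)=\big(i_\Lambda\alpha+(-1)^{l-1}i_E\beta,\ i_\Lambda\beta\big),\qquad \mathsf d_r(\alpha,\beta)=\big(d\alpha,\ d\beta+(-1)^lr\alpha\big).$$
Substituting, with $\Delta=i_\Lambda d-d\,i_\Lambda$, gives the formula of [1]:
$$\delta(\alpha,\beta)=\big(\Delta\alpha+k\,i_E\alpha+(-1)^k\mathcal L_E\beta,\ \ \Delta\beta+(k-1)\,i_E\beta+(-1)^ki_\Lambda\alpha\big).$$
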